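# Bounds on Flavor Gauge Bosons from Contact Interactions and Meson Mixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burdman, Chivukula and Evans found from $Z$-pole data that the gauge bosons of chiral SU(3), SU(9) and SU(12) flavor symmetries must be heavier than about 2 TeV at the critical coupling for chiral symmetry breaking. We constrain the same bosons through the four-fermion interactions they generate at tree level. Published LHC measurements raise the three 95% limits to 33, 17 and 40 TeV. For the SU(3) family symmetry we then drop the assumption of a flavor-symmetric vacuum. We prove that, for any vacuum formed by scalar triplets, $K$, $D$ and $B_d$ mixing prevent the gauge bosons from decoupling from the valence quarks. Every family gauge boson must then have $M/g_F>3.7$ TeV, or $M>20$ TeV at critical coupling, whatever the mass hierarchy, alignment and phases.

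## 1 Introduction

If color, hypercharge and the Yukawa couplings are switched off, the twelve left-handed doublets of the Standard Model (SM) are interchangeable. Part of this symmetry may be gauged at high energies, as it is in several models of dynamical electroweak symmetry breaking. The massive gauge bosons, or flavorons, avoid tree-level flavor changing neutral currents when the vacuum leaves a global family symmetry intact. They can then be fairly light.

Burdman, Chivukula and Evans [1] fitted five such models to precision electroweak data and obtained mass limits of 1–3 TeV at critical coupling. Three of the models gauge a chiral flavor group: SU(3) acting on the quark families, SU(9) acting on family and color, and SU(12), which includes the leptons. The same authors later found comparable limits from Tevatron dijets, and a limit near 10 TeV on SU(12) from atomic parity violation [2]. Early LHC dijet data were applied to flavor-symmetric vector bosons in [3].

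More recently, Greljo and Palavrić [4] bounded flavor-symmetric multiplets one at a time, using Drell–Yan data among others, but left dijets for future work. Renormalization group effects were added in [5]. The strongest lower limit given there for the SU(3) family bosons is $M/g_F>1.5$ TeV, about 8 TeV at critical coupling.

All these limits assume degenerate multiplets. Realistic vacua may be very hierarchical, and a hierarchy can leave a few light bosons that couple weakly to the first generation [6,7]. Custodial symmetries can also suppress the flavor violation of the light states [8]. A limit derived for degenerate bosons therefore says nothing by itself about the lightest boson in a general vacuum.

In this paper we strengthen the limits on the three chiral flavor models, and for SU(3) we remove the assumption of degeneracy. The limits for symmetric vacua follow from published measurements once the tree-level matching is done. The limit for a general vacuum is our main result. Its proof builds on the observation of Blum, Grossman, Nir and Perez [9] that a left-handed interaction cannot be aligned with both the up and the down quarks. Their argument concerns one current and two generations. Here eight bosons act on three generations, and their contributions to each mixing amplitude can cancel.

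Section 2 gives the general form of the flavoron effects, and Section 3 describes the data. Section 4 presents the limits for symmetric vacua. Section 5 treats the general vacuum and discusses the approximations.

As in [1], we keep only the SM fermions and assume that other new particles do not cancel the flavoron effects. We work at tree level. We do not improve the limits on the two coloron models of [1].

## 2 Flavoron Corrections to Four-Fermion Processes

A flavoron of mass $M$ coupled to a current $J$ with strength $g_F$ generates the interaction $-g_F^2J^\mu J_\mu/2M^2$. Three kinds of process are sensitive to it.

The first is quark scattering [10]. For first-generation quarks we write

$$
\mathcal L=-\tfrac12\left[A_1(\bar q_L\gamma_\mu q_L)^2+A_L\,J_L^A\!\cdot\!J_L^A+A_R\,J_R^A\!\cdot\!J_R^A+2A_{LR}\,J_L^A\!\cdot\!J_R^A\right],\tag{1}
$$

where $J^A_{L,R}$ are the color currents. For identical quarks, a Fierz rearrangement leaves only the combinations $a_L=A_1+A_L/3$ and $a_R=A_R/3$. The contributions to the spin- and color-averaged squared amplitude are

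$$
\begin{aligned}
LL,\ \text{identical}:\quad&\frac{\hat s^2}{9}\left\{6\left[\frac{g_s^2}{3}\Big(\frac1{\hat t}+\frac1{\hat u}\Big)-2a_L\right]^2+\frac43g_s^4\Big(\frac1{\hat t}-\frac1{\hat u}\Big)^2\right\},\\
LL,\ \text{distinct}:\quad&\hat s^2\left[\tfrac29\big(g_s^2/\hat t-A_L\big)^2+A_1^2\right]+(\hat t\leftrightarrow\hat u),\\
LR+RL:\quad&\tfrac49\,\hat u^2\big(g_s^2/\hat t-A_{LR}\big)^2+(\hat t\leftrightarrow\hat u).
\end{aligned}\tag{2}
$$

The $RR$ terms are analogous, and we have added the two assignments of quarks to jets. In the variable $\chi=\hat u/\hat t\ge1$, the excess over QCD is

$$
16\pi\frac{d\Delta\hat\sigma}{d\chi}=\frac{8g_s^2}{9}\frac{\lambda_1}{\chi}+\frac{\hat s\,\lambda_2}{(1+\chi)^2}+\frac49\,\hat sA_{LR}^2\frac{1+\chi^2}{(1+\chi)^4},\tag{3}
$$

with

$$
\begin{aligned}
uu,\ dd:\quad&\lambda_1=a_L+a_R+A_{LR},&&\lambda_2=\tfrac83(a_L^2+a_R^2)-\tfrac83g_s^2A_{LR}/\hat s,\\
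ud:\quad&\lambda_1=\tfrac12(A_L+A_R)+A_{LR},&&\lambda_2=2A_1^2+\tfrac49(A_L^2+A_R^2)-\tfrac83g_s^2A_{LR}/\hat s.
\end{aligned}\tag{4}
$$

The second is charged-current Drell–Yan production. Let $J^I=\bar\Psi\gamma_\mu(\tau^I/2)\Psi$, summed over all doublets. At high energy, the interaction

$$
\mathcal L=-\frac{2W}{v^2}\,J^I\!\cdot\!J^I,\qquad v=246\ \text{GeV},\tag{5}
$$

has the same effect on $pp\to\ell\nu$ as the oblique parameter $W$ [11].

The third is meson mixing. We denote by $C_K$, $C_{B_d}$ and $C_D$ the coefficients of $(\bar s_L\gamma_\mu d_L)^2$, $(\bar b_L\gamma_\mu d_L)^2$ and $(\bar c_L\gamma_\mu u_L)^2$ in the effective Hamiltonian.

## 3 Comparison With Data

CMS has measured normalized $\chi$ distributions for dijet masses above 2.4 TeV, using 138 fb$^{-1}$ at 13 TeV [12]. Its benchmark with constructive interference is (1) with only $A_1=4\pi/\Lambda^2$ nonzero. The 95% limit is $\Lambda>37$ TeV, so the benchmark is excluded for

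$$
A_1\ge a_0\equiv\frac{4\pi}{(37\ \text{TeV})^2}=9.2\times10^{-3}\ \text{TeV}^{-2}.\tag{6}
$$

The QCD distribution is nearly flat in $\chi$, while each shape in (3) is positive and falls with $\chi$. We regard a model as excluded if, in each of the three valence channels, $\lambda_1$ and $\lambda_2$ are at least as large as in the benchmark with $A_1=a_0$. Such a model has at least as much of each benchmark shape in every mass bin, for any parton luminosities.

This rule translates the published limit and is not a new fit. It neglects initial states containing sea quarks, which are subdominant at these masses. It also neglects differences between the QCD corrections to the model and to the benchmark.

From the lepton plus missing momentum spectrum, CMS finds [13]

$$
W=\left(-1.2^{+0.5}_{-0.6}\right)\times10^{-4}.\tag{7}
$$

We use a Gaussian with the larger error and a flat prior on $W\ge0$, which is the sign that flavorons produce. This gives $W<0.63\times10^{-4}$ at 95%. Moving the central value to zero would give $1.2\times10^{-4}$.

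For meson mixing we combine the limits on real and imaginary parts in Table I of [14]:

$$
|C_K|+|C_{B_d}|\le4.4\times10^{-6}\ \text{TeV}^{-2},\qquad|C_D|\le5.7\times10^{-7}\ \text{TeV}^{-2}.\tag{8}
$$

These conservative values suffice, and we impose them as sharp cuts. We also use [15]

$$
|V_{ud}|\ge0.973,\qquad|V_{ud}V_{cd}|\ge0.218,\qquad|V_{td}|\le0.010.\tag{9}
$$

## 4 Models and Limits

In this section the vacua are those of [1], with $M_F=g_FV$, and we neglect Cabibbo mixing. For SU($n$), the critical coupling of [1] is $g_F^2/4\pi=2\pi n/(n^2-1)$. This gives $g_F=5.44$, $2.98$ and $2.57$ for $n=3$, $9$ and $12$.

### 4.1 Chiral Quark Family Symmetry

The eight bosons couple to the left-handed quark doublets through the family generators $T^a$. Since $\sum_a(T^a_{11})^2=1/3$, we have $A_1=1/3V^2$, and the other coefficients in (1) vanish. For valence quarks this is exactly the CMS benchmark. Hence

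$$
V>\frac{37\ \text{TeV}}{\sqrt{12\pi}}=6.0\ \text{TeV},\tag{10}
$$

or $M_F>33$ TeV at critical coupling.

### 4.2 SU(9) Chiral Quark Flavor Symmetry

The generators are of three kinds: $T^a\otimes1/\sqrt3$, $\sqrt2\,T^a\otimes T^A$ and $1\otimes T^A/\sqrt3$, where $T^A$ acts on color. The last kind mixes with a proto-color group that acts on the right-handed quarks.

The resulting heavy octet has mass $M_F/c_\phi$. Its couplings are $g_s\cot\phi$ to left-handed quarks and $-g_s\tan\phi$ to right-handed quarks, with $g_s^2=g_F^2s_\phi^2/3$ [1]. Adding the three exchanges gives

$$
A_1=\frac1{9V^2},\qquad A_L=\frac{2+c_\phi^4}{3V^2},\qquad A_R=\frac{s_\phi^4}{3V^2},\qquad A_{LR}=-\frac{s_\phi^2c_\phi^2}{3V^2}.\tag{11}
$$

The left–right interference is destructive, but it cannot cancel the rest. For identical quarks,

$$
\lambda_1=\frac{4-5s_\phi^2c_\phi^2}{9V^2}\ge\frac{11}{36V^2},\qquad\lambda_2\ge\frac83\Big(\frac1{3V^2}\Big)^2.\tag{12}
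$$

For $ud$ scattering, $\lambda_1=[2+(c_\phi^2-s_\phi^2)^2]/6V^2>0$ and $\lambda_2\ge2(1/3V^2)^2$.

For every $\phi$, the model therefore dominates the benchmark with $A_1=11/36V^2$. We find $V>5.8$ TeV, or $M_F>17$ TeV at critical coupling.

### 4.3 SU(12) Chiral Flavor Symmetry

The group now acts on all twelve doublets $\Psi_A$. Its generators satisfy

$$
\sum_a\Lambda^a_{AB}\Lambda^a_{CD}=\tfrac12\delta_{AD}\delta_{CB}-\tfrac1{24}\delta_{AB}\delta_{CD}.
$$

A Fierz rearrangement and the SU(2) completeness relation give

$$
(\bar\Psi_A\gamma_\mu\Psi_B)(\bar\Psi_B\gamma^\mu\Psi_A)=2J^I\!\cdot\!J^I+\tfrac12(\bar\Psi\gamma_\mu\Psi)^2 .
$$

The exchange of all the flavorons thus yields

$$
\mathcal L=-\frac1{2V^2}\left[J^I\!\cdot\!J^I+\frac5{24}(\bar\Psi\gamma_\mu\Psi)^2\right]+\dots\tag{13}
$$

The omitted terms come from mixing with proto-color and proto-hypercharge. They contain only color and hypercharge currents, so they do not affect leptonic charged currents. The semileptonic part of (13) includes the leptoquark operator of [2,4].

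Although the flavorons are weak singlets, they reproduce (5) in charged-current processes, with

$$
W=\frac{v^2}{4V^2}.\tag{14}
$$

The same operator shifts the muon decay constant by $\delta G_F/G_F=W$, a tree-level effect not included in the fit of [1].

Equation (7) gives $V>15.5$ TeV, or $M_F>40$ TeV at critical coupling. Without the benefit of the negative central value, the limit would be 29 TeV.

## 5 Robustness of Bounds

### 5.1 Variation in the Vacuum

Let the SU(3) family symmetry be broken by any number of scalar triplets that carry no other gauge charge. Collect their expectation values as the columns of a matrix $\Phi$, and put $H=\Phi\Phi^\dagger$. With $A_\mu=A^a_\mu T^a$ and $J^\mu_{jk}=\bar Q_k\gamma^\mu Q_j$,

$$
\mathcal L=g_F\,\mathrm{tr}(A_\mu J^\mu)+g_F^2\,\mathrm{tr}(A_\mu A^\mu H).\tag{15}
$$

Section 4.1 treated $H=V^2\mathbf 1$. We now allow any eigenvalues $0\le h_1\le h_2\le h_3$ with $h_2>0$, so that the group is completely broken. The eigenvectors of $H$ may have any orientation and phases relative to the quark mass eigenstates.

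Let $M_1$ be the smallest gauge boson mass, and put $m=M_1^2/g_F^2$. The coefficient $A_1$ now depends on the channel. Call it $a_u$ for $uu\to uu$ and $a_d$ for $dd\to dd$. For $ud$ scattering, let $a_{ud}^2$ be the sum of the squared coefficients over final flavors other than top. We will prove the following statement.

> *If $m\le14\ \text{TeV}^2$ and the limits (8) hold, then for every $H$*
> $$a_u,\ a_d,\ a_{ud}\ \ge\ \frac1{8m}.\tag{16}$$

Flavor-changing final states in $uu$ and $dd$ scattering only increase $\lambda_2$. Equations (6) and (16) therefore exclude all $m\le1/8a_0=13.6\ \text{TeV}^2$, so that

$$
M_1/g_F>3.7\ \text{TeV},\qquad M_1>20\ \text{TeV at critical coupling}.\tag{17}
$$

The proof writes each mixing amplitude as a product of two elements of one normal matrix. Then $K$ and $B_d$ mixing force the $d$ quark either to lie close to the heaviest eigenvector of $H$ or to be nearly orthogonal to it. The first possibility is ruled out by $D$ mixing.

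**The spectrum.** Throughout, $(j,k,l)$ is a permutation of $(1,2,3)$. Define $\tau=h_1+h_2+h_3$ and $E=h_1h_2+h_1h_3+h_2h_3$.

The values of $M^2/g_F^2$ are the stationary values of $\mathrm{tr}(A^2H)/\mathrm{tr}A^2$ over traceless Hermitian $A$. In the eigenbasis of $H$, the off-diagonal bosons have $(h_j+h_k)/2$. The two diagonal bosons correspond to the roots of

$$
P(x)=\sum_{j<k}(x-h_j)(x-h_k)=3x^2-2\tau x+E .
$$

The trial matrix $\mathrm{diag}(1,-1,0)$ shows that the smaller root is at most $(h_1+h_2)/2$, so that root is $m$. The larger root $m_+$ satisfies

$$
E=3mm_+,\qquad\tfrac23h_3\le m_+\le\tfrac13(2h_3+h_2).\tag{18}
$$

The lower bound follows from the trial matrix $\mathrm{diag}(1,1,-2)$. For the upper bound, note that $x=(2h_3+h_2)/3$ has $x\ge\tau/3$ and $P(x)=(h_3-h_2)(h_2-h_1)/3\ge0$.

**The amplitudes.** Eliminating the traceless field $A$ from (15) gives $\mathcal L=-\frac12K(J,J)$, where $K$ is the symmetric bilinear form

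$$
K(X,Y)=\sum_{j\ne k}\frac{X_{jk}Y_{kj}}{h_j+h_k}+\sum_{j<k}\frac{h_l\,(X_{jj}-X_{kk})(Y_{jj}-Y_{kk})}{2E}.\tag{19}
$$

Expanding in mass eigenstates shows that $0\le K(X,X^\dagger)\le\mathrm{tr}(XX^\dagger)/2m$.

Take unit vectors $\alpha,\beta$ in family space, and put $X=|\alpha\rangle\langle\beta|$ and $z_j=\alpha_j\beta_j^*$. Comparing the coefficients of $z_j^2$ and $z_jz_k$ gives

$$
2E\,K(X,X)=\Big(\sum_jz_j\Big)\sum_k(\tau-h_k)z_k-\sum_{j<k}w_{jk}z_jz_k,\qquad w_{jk}=\frac{(h_j-h_k)^2}{h_j+h_k}.\tag{20}
$$

For $\alpha=\beta$, $K(X,X)$ is the coefficient $a_\alpha$ for $\alpha\alpha\to\alpha\alpha$, and $z_j=p_j\equiv|\alpha_j|^2$. Replacing $w_{jk}$ by its upper bound $|h_j-h_k|$ turns the right side of (20) into $h_1+h_2+(h_2-h_1)p_1^2+(h_3-h_2)(1-p_3)^2$. Hence

$$
6mm_+\,a_\alpha\ge h_1+h_2+(h_3-h_2)(1-p_3)^2.\tag{21}
$$

For $\alpha\perp\beta$, $K(X,X)$ is twice the mixing coefficient $C_{\alpha\beta}$, and $\sum z_j=0$. To factorize it, introduce the normal matrix

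$$
N=\mathrm{diag}(\nu_1,\nu_2,\nu_3),\qquad\nu_j=\frac{i\sqrt E\,h_j-h_kh_l}{\sqrt{(h_1+h_2)(h_1+h_3)(h_2+h_3)}}.\tag{22}
$$

Since $h_l^2+E=(h_l+h_j)(h_l+h_k)$, for $j>k$ we have

$$
\nu_j-\nu_k=\sqrt{w_{jk}}\,e^{i\varphi_l},\qquad\varphi_l=\arg(h_l+i\sqrt E),\qquad\frac\pi2\ge\varphi_1\ge\varphi_2\ge\varphi_3>0.\tag{23}
$$

When $\sum z_j=0$, the right side of (20) equals $(\sum\nu_jz_j)(\sum\nu_j^*z_j)$. Therefore

$$
12\,mm_+|C_{\alpha\beta}|=|N_{\alpha\beta}|\,|N_{\beta\alpha}|.\tag{24}
$$

By (23), the triangle $\nu_1\nu_2\nu_3$, which may be degenerate, is obtuse at $\nu_2$. Thus $w_{13}\ge w_{23}$, and the triangle lies in the disc with diameter $\nu_1\nu_3$. Every off-diagonal element of $N$, in any orthonormal basis, is then at most $\sqrt{w_{13}}/2\le\sqrt{h_3}/2$ in modulus. With (18) and (24) this gives

$$
|K(X,X)|\le\frac1{16m}\qquad(\alpha\perp\beta).\tag{25}
$$

We next show that

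$$
a_\alpha\ge0.135/m\quad\text{whenever}\quad|\langle d|\alpha\rangle|\ge0.973.\tag{26}
$$

This covers $\alpha=u$ and $\alpha=d$. From here on $h_j$, $m_+$ and $N^2$ are measured in units of $h_3$.

**The case $h_2\ge0.7$.** We have $3m_+=\tau+\sqrt{\tau^2-3E}$ and $\tau^2-3E\le1-h_2+h_2^2$. With $y=1/h_2\le1/0.7$,

$$
\frac{m_+}{h_1+h_2}\le\frac{1+y+\sqrt{1-y+y^2}}3<1.233 .
$$

Equation (21) then gives (26) for every $\alpha$.

**The case $h_2<0.7$.** Put $\ell^2=w_{23}=(1-h_2)^2/(1+h_2)$, so that $1/\ell<4.35$. By (18), $m_+\le0.9$. With $m\le14\ \text{TeV}^2$, equations (8) and (24) give

$$
|N_{ds}N_{sd}|+|N_{db}N_{bd}|\le6.7\times10^{-4},\qquad\min(|N_{uc}|,|N_{cu}|)\le9.3\times10^{-3}.\tag{27}
$$

Let $p_j=|d_j|^2$, and define

$$
\begin{aligned}
\sigma^2&=\sum_{j<k}|\nu_j-\nu_k|^2p_jp_k=|N_{ds}|^2+|N_{db}|^2=|N_{sd}|^2+|N_{bd}|^2,\\
\rho&=\sum_{j<k}(\nu_j-\nu_k)^2p_jp_k=N_{ds}N_{sd}+N_{db}N_{bd}.
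\end{aligned}\tag{28}
$$

The data constrain $\rho$, and we need to constrain $\sigma$. We do this in two ways.

First, the terms of $\rho$ have phases in the interval $[2\varphi_3,2\varphi_1]$. Projecting on the middle of this interval, and using $E\ge h_2$, we obtain

$$
|\rho|\ge\sigma^2\cos(\varphi_1-\varphi_3)\ge\sigma^2\sin\varphi_3\ge\sigma^2\sqrt{\frac{h_2}{1+h_2}}.
$$

Hence $\sigma^2/\ell^2\le|\rho|\,(1+h_2)^{3/2}h_2^{-1/2}(1-h_2)^{-2}$. The factor multiplying $|\rho|$ is log-convex. On $0.01\le h_2\le0.7$ it is therefore bounded by the larger of its endpoint values, 10.4 and 29.5.

Second, let $\delta\le\sqrt{w_{12}}\le\sqrt{h_2}$ be the distance of $\nu_2$ from the line through $\nu_1$ and $\nu_3$. Then

$$
\sigma^2-\mathrm{Re}(e^{-2i\varphi_2}\rho)=2\delta^2p_2(1-p_2)\le h_2/2 .
$$

For $h_2<0.01$ this gives $\sigma^2<0.006$, while $\ell^2>0.97$.

In both ranges we conclude that

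$$
\sigma^2\le0.02\,\ell^2.\tag{29}
$$

Since $\sigma^2\ge p_3(1-p_3)\ell^2$, either $p_3\le0.0205$ or $p_3\ge0.9795$.

Suppose that $p_3\ge0.9795$. Choose an orthonormal basis $d,s',b'$ such that $u$ lies in the span of $d$ and $s'$. Using $\langle u|c\rangle=0$, we have

$$
N_{uc}=u_{s'}^*c_{s'}(N_{s's'}-N_{dd})+u_d^*(N_{ds'}c_{s'}+N_{db'}c_{b'})+u_{s'}^*N_{s'd}\,c_d+u_{s'}^*c_{b'}N_{s'b'}.
$$

Unitarity gives $|u_{s'}c_{s'}|=|V_{ud}V_{cd}|$ and $|u_{s'}c_{b'}|=|\det(d,u,c)|=|V_{td}|$. The two middle terms together have modulus at most

$$
\sigma\left(|u_d|\sqrt{1-|c_d|^2}+|u_{s'}||c_d|\right)\le\sigma .
$$

The same estimates apply with $N^\dagger$ in place of $N$, that is, to $N_{cu}^*$. We use whichever of $N_{uc}$ and $N_{cu}$ is smaller. Then (9), (27) and (29) give

$$
0.218\,|N_{s's'}-N_{dd}|\le9.3\times10^{-3}+\sigma+0.005\le0.204\,\ell.\tag{30}
$$

To bound the same difference from below, project on the direction $e^{i\varphi_1}$ and measure from $\nu_2$. The eigenvalues $\nu_3$ and $\nu_2$ project to $\ell$ and $0$. Because the triangle is obtuse, $\nu_1$ projects to a nonpositive number. The projection of $N_{s's'}$ is thus at most $\ell|s'_3|^2\le\ell(1-p_3)\le0.0205\,\ell$.

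By the Cauchy–Schwarz inequality,

$$
|N_{dd}-\nu_3|^2\le(1-p_3)(p_1w_{13}+p_2w_{23})\le\frac{1-p_3}{p_3}\,\sigma^2\le(0.0205\,\ell)^2 .
$$

The projection of $N_{dd}$ is thus at least $0.9795\,\ell$, and $|N_{s's'}-N_{dd}|\ge0.959\,\ell$. The left side of (30) then exceeds $0.209\,\ell$, which is a contradiction.

We are left with $p_3\le0.0205$. Any $\alpha$ in (26) has $|\alpha_3|\le\sqrt{0.0205}+\sqrt{1-0.973^2}<0.375$, so $(1-|\alpha_3|^2)^2>2/3$. The right side of (21) is then at least $(2+h_2)/3\ge m_+$. Hence $a_\alpha\ge1/6m$, which completes the proof of (26).

**The $ud$ channel.** Choose phases so that

$$
u=\xi\cos\tfrac\theta2+\eta\sin\tfrac\theta2,\qquad d=\xi\cos\tfrac\theta2-\eta\sin\tfrac\theta2,
$$

where $\xi$ and $\eta$ are orthonormal and $\cos\theta=|V_{ud}|$. Consider the final state in which both quarks have family vector $\xi$. With $X=|\eta\rangle\langle\xi|$, its coefficient is

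$$
K\big(|u\rangle\langle\xi|,\,|d\rangle\langle\xi|\big)=\cos^2\!\tfrac\theta2\;a_\xi-\sin^2\!\tfrac\theta2\;K(X,X).
$$

Since $\sin^2(\theta/2)\le0.0135$, equations (25) and (26) show that its modulus exceeds $0.132/m$.

The top component of $\xi$ is $|V_{td}|/(2\cos\frac\theta2)<0.0051$, and no coefficient between unit vectors exceeds $1/2m$. Removing that component therefore costs less than $0.003/m$. The sum over final flavors is at least the contribution of this one state, so $a_{ud}>1/8m$. This proves (16).

**Sharpness.** Take $H=h(\mathbf 1-|b\rangle\langle b|)$. Then $m=h/3$, and all down-type mixing coefficients vanish. By (24), $|C_D|=|V_{ub}V_{cb}|^2/12m$, which is far below (8) for the masses of interest. In this vacuum $a_u\simeq a_d=1/6m$.

The constant $1/8$ in (16) therefore cannot be raised above $1/6$, which would correspond to 23 TeV.

The mixing data are also essential. If the third eigenvector of $H$ is $u$ and $h_3\to\infty$, then $a_u\to0$ while $m$ stays finite.

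### 5.2 Finite Masses and Additional Physics

We have treated flavoron exchange as pointlike. In the SU(3) model, the interfering coefficients $a_u$ and $a_d$ are sums of nonnegative terms, one for each mass eigenstate. Restoring the propagators multiplies each term by at least $M_1^2/(M_1^2+\hat s)$.

The largest dijet mass observed in [12] is 8.3 TeV. Applying the factor for that mass to every event would lower the limits of 33 and 20 TeV to 32 and 18 TeV. Finite-mass corrections to the SU(9) limit should be of similar size. At weak coupling, where a flavoron is light enough to be produced, the limits on $M/g_F$ do not apply directly.

Further neutral vector bosons coupled to left-handed quarks can only increase $a_u$ and $a_d$, whether they are color singlets or octets. Scalar exchange, or unrelated contributions to meson mixing, could cancel flavoron effects, and we have assumed that they do not. The models of [6,7] also gauge right-handed flavor groups and lie outside the scope of (16).

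At critical coupling the loop parameter $ng_F^2/16\pi^2$ is about $1/2$. Masses quoted there are leading-order benchmarks, as they are in [1]. The limits on $M/g_F$ are under better control at smaller couplings, provided that $M$ stays well above the collision energy.

## 6 Conclusions

Tree-level four-fermion interactions constrain gauged chiral flavor symmetries much more strongly than $Z$-pole corrections do. The table lists the limits in TeV, with masses at critical coupling.

| Model | Mass limit of [1] | Later limit | New limit on $M/g_F$ | New mass limit |
|---|---|---|---|---|
| SU(3), symmetric vacuum | 1.9 | about 8 [5] | 6.0 | 33 |
| SU(3), any triplet vacuum | none | none known to us | 3.7 | 20 |
| SU(9) | 1.9 | 1.9 [2] | 5.8 | 17 |
| SU(12) | 2 | about 10 [2] | 15.5 | 40 |

For the quark family symmetry, no hierarchy or alignment among triplet expectation values can hide a gauge boson. The limit on the lightest boson in an arbitrary such vacuum is ten times the limit of [1] for degenerate bosons. It is within 15% of the best that a uniform bound of the form (16) could give.

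Two cases remain open: vacua formed by larger scalar representations, and non-symmetric vacua of the SU(9) and SU(12) models.
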